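\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title[Positive loops after a half Lutz twist]{A short construction of positive loops after a half Lutz twist}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Casals and Presas proved that a half Lutz twist along a locally autonomous orbit of a positive loop of contactomorphisms $\{\phi_t\}$ yields an overtwisted 3--fold which again has a positive loop. We give a simpler proof. For a suitable model of the twist the maps $\phi_t$ are still contactomorphisms, and the loop $\phi_t\circ\psi\circ\phi_t\circ\psi^{-1}$ is positive, where $\psi$ is a cut--off translation. The same formula gives contractible positive loops on overtwisted lens spaces.
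\end{abstract}

\maketitle

A loop of contactomorphisms of a cooriented contact manifold $(M,\xi)$ is positive if it moves every point positively transversely to $\xi$. Y. Eliashberg and L. Polterovich \cite{EP} showed that, for closed $M$, such loops are the obstruction to ordering the identity component of the contactomorphism group, and that the contractible ones are the obstruction to ordering its universal cover. Contractible positive loops exist on the standard spheres of dimension at least three \cite{EKP}, and on the tight $\S^1\times\S^2$ \cite{HS}.\\

Less is known in the overtwisted case. There, a positive loop cannot have a $C^0$--small Hamiltonian \cite{CPS}. The first examples of positive loops are due to R. Casals and F. Presas \cite{CP}, and J. Hedicke \cite{He} has recently found a contractible one on an overtwisted 3--sphere. The purpose of this note is to give a simpler proof of the theorem of Casals and Presas.

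\begin{theorem}[\cite{CP}]\label{thm:main}
Let $\{\phi_t\}$ be a positive loop of contactomorphisms of a contact 3--fold $(M,\xi)$, and let $\kappa$ be a locally autonomous orbit of $\{\phi_t\}$. Then the overtwisted contact 3--fold $(M,\xi^\kappa)$, obtained by a half Lutz twist along $\kappa$, has a positive loop of contactomorphisms.
\end{theorem}

The proof in \cite{CP} first builds a positive loop on $\S^1\times\S^2$. A non--negative rotation is composed with a conjugate of itself, and the result is concatenated a large number of times and composed with a second rotation. This loop is then glued to $\{\phi_t\}$ through a fibered connected sum, with the framings that the two loops impose.

Here we keep the given loop and choose the twist to suit it. The maps $\phi_t$ preserve $\xi^\kappa$, and their Hamiltonian fails to be positive only near $\kappa$, where it equals $r^2-1$. If $\psi$ displaces the solid torus $\{r^2\leq2\}$ and preserves the contact form, then
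\begin{equation}\label{eq:loop}
\Phi_t=\phi_t\circ\psi\circ\phi_t\circ\psi^{-1}
\end{equation}
is already positive. The auxiliary loop, the concatenation, the gluing of loops and all conformal factors disappear.

Two ingredients are shared with \cite{CP}. One is the normal form near $\kappa$, which we reprove. The other is the idea of composing a loop with its conjugate by a displacing map. It goes back to \cite[Prop. 2.1.B]{EP}, see also \cite[Prop. 2.3]{Gi}, and products of unitary loops with their conjugates likewise underlie the construction on spheres in \cite{EKP}. The new point is the model of the twist, which allows this idea to be applied just once, directly to $\{\phi_t\}$, although its Hamiltonian changes sign.\\

Formula \eqref{eq:loop} also shows the homotopy class of the new loop, and this has the following consequence.

\begin{corollary}\label{cor:lens}
For $n\geq1$, let $\xi$ be the standard contact structure on the lens space $L(n,1)$ and let $\kappa$ be a Hopf fibre. Then the overtwisted 3--fold $(L(n,1),\xi^\kappa)$ has a contractible positive loop of contactomorphisms.
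\end{corollary}

The case $n=1$ is the main theorem of \cite{He}, proved there with the open book criterion of \cite{HS} and the classification of non--loose Legendrian unknots. Neither is needed here.\\

Section \ref{sec:pre} fixes the definitions and Section \ref{sec:aut} gives the normal form. Section \ref{sec:proof} proves Theorem \ref{thm:main} and then deduces Corollary \ref{cor:lens}.

\section{Preliminaries}\label{sec:pre}

Contact structures are cooriented, and contactomorphisms preserve the coorientation. We set $\S^1=\R/2\pi\Z$, use coordinates $(\theta;x,y)$ or $(\theta;r,\varphi)$ on $\S^1\times\R^2$, and write
$$\alpha_0=d\theta+r^2d\varphi=d\theta+x\,dy-y\,dx.$$

\subsection{The half Lutz twist}\label{ssec:lutz}
Let $T=\S^1\times D^2(\rho)$ be a tubular neighborhood of a transverse knot $\kappa=\S^1\times\{0\}$ in which $\xi=\ker(d\theta+\varepsilon r^2d\varphi)$, with $\varepsilon>0$. A \emph{profile} is a smooth curve $h=(h_1,h_2):[0,\rho^2]\to\R^2\setminus\{0\}$ such that
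\begin{itemize}
\item[(i)] $h(0)=(-1,0)$, and $h(s)=(1,\varepsilon s)$ near $s=\rho^2$;
\item[(ii)] the argument of $h$ has positive derivative, and runs from $-\pi$ to $\arctan(\varepsilon\rho^2)$.
\end{itemize}
The half Lutz twist $\xi^\kappa$ is obtained by replacing $\xi|_T$ with the kernel of the contact form
$$\beta=h_1(r^2)\,d\theta+h_2(r^2)\,d\varphi.$$
It is overtwisted, since $h_2$ has a zero in $(0,\rho^2)$. Its isotopy class is independent of the choices, see \cite[Section 4.3]{Ge} and \cite{DGS}. For the profile, which is the choice we exploit, this is immediate: $\ker\beta$ depends only on the argument of $h$, the possible arguments form a convex set, and Gray's theorem applies.

The fibered connected sum used as the definition in \cite{CP} is an instance of this construction. It inserts the solid torus with form $z\,d\theta-(1-z^2)\,d\varphi$, $-1\leq z<1$, along which the argument runs from $-\pi$ to $0$, followed by a neck with form $d\theta+v\,d\varphi$.

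\subsection{Loops of contactomorphisms}\label{ssec:loop}
A loop is a smooth family $\{\phi_t\}_{t\in\S^1}$ of contactomorphisms with $\phi_0=\id$. Its velocity field $X_t$ is defined by $\dot\phi_t=X_t\circ\phi_t$, and its Hamiltonian with respect to a contact form $\alpha$ is $\alpha(X_t)$. The loop is positive if $\alpha(X_t)>0$, a condition independent of $\alpha$. If $\{\phi'_t\}$ has velocity field $X_t'$ and $\psi$ is a contactomorphism, then by the chain rule the loops $\phi_t\circ\phi'_t$ and $\psi\circ\phi_t\circ\psi^{-1}$ have velocity fields
\begin{equation}\label{eq:chain}
X_t+(\phi_t)_*X'_t\qquad\mbox{and}\qquad\psi_*X_t.
\end{equation}
Hence compositions and conjugates of positive loops are positive.

Recall also that each function $G$ is the Hamiltonian of a unique contact vector field, and that this field preserves $\alpha$ when $G$ is invariant under the Reeb flow \cite[Section 2.3]{Ge}.

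\section{Locally autonomous orbits}\label{sec:aut}

\begin{definition}[\cite{CP}]
The orbit $\kappa$ of a point $p$ under a positive loop $\{\phi_t\}$ is locally autonomous if $t\mapsto\phi_t(p)$ is an embedding of $\S^1$, and $p$ has an open neighborhood $O$ such that the Hamiltonian of the loop is time--independent on $W=\bigcup_t\phi_t(O)$.
\end{definition}

\begin{proposition}\label{prop:tube}
For any $\rho>0$, a locally autonomous orbit has a tubular neighborhood $T=\S^1\times D^2(\rho)$ in which, for some $\varepsilon>0$,
$$\xi=\ker(d\theta+\varepsilon r^2d\varphi)\qquad\mbox{and}\qquad\phi_t(\theta;r,\varphi)=(\theta+t;r,\varphi).$$
\end{proposition}

\begin{proof}
On the open set $W$ the velocity field is a time--independent contact field $X$, so $\phi_t\circ\phi_\theta=\phi_{\theta+t}$ on $O$. Moreover $X$ is the Reeb field of $\eta=\alpha/\alpha(X)$, being the contact field with Hamiltonian $1$. Darboux's theorem for contact forms \cite[Theorem 2.5.1]{Ge} gives coordinates centered at $p$ with $\eta=dz+r^2d\varphi$. Let $D\subset O$ be a small round disk about $p$ in $\{z=0\}$. Since the Reeb flow preserves $\eta$, the map
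$$\S^1\times D\longrightarrow M,\qquad(\theta,q)\longmapsto\phi_\theta(q)$$
pulls $\eta$ back to $\alpha_0$. It is thus a local diffeomorphism, injective on $\S^1\times\{p\}$, and hence an embedding once $D$ is small enough. Finally, rescale $r$ so that $D$ has radius $\rho$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Near its core, the twist will be given by the form
$$\beta_0=(r^2-1)\,d\theta-r^2d\varphi.$$

\begin{lemma}\label{lem:disp}
There is a flow on $\S^1\times\R^2$, preserving $\beta_0$ and supported in $\{r<6\}$, whose time--one map $\psi$ displaces $N=\{r^2\leq2\}$ from itself.
\end{lemma}

\begin{proof}
The diffeomorphism $(\theta;r,\varphi)\mapsto(-\theta;r,\theta-\varphi)$ preserves $r$ and pulls $\alpha_0$ back to $\beta_0$, so we may work with $\alpha_0$ instead. The Hamiltonian $6x$ generates the field $3x\,\partial_\theta+3\,\partial_y$. In unit time this field translates the $(x,y)$--plane by $3>2\sqrt2$, so it displaces $N$ while keeping it inside $\{r<5\}$. Multiply $6x$ by a function of $r$ equal to $1$ on $\{r\leq5\}$ and supported in $\{r<6\}$. The new Hamiltonian is independent of $\theta$, so its flow preserves $\alpha_0$.
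\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the neighborhood $T$ of Proposition \ref{prop:tube} with $\rho=7$. The argument of the segment $s\mapsto(s-1,-s)$, $0\leq s\leq36$, has positive derivative and runs from $-\pi$ to a value in $(-\pi/2,0)$. The segment therefore extends to a profile $h$, and $h_1(s)>0$ for $s>1$ because the argument then lies in $(-\pi/2,\pi/2)$. Define $\xi^\kappa$ with this profile, so that $\beta=\beta_0$ on $V=\{r\leq6\}$.

Each $\phi_t$ rotates $T$ and preserves $\beta$, so $\{\phi_t\}$ is a loop of contactomorphisms of $(M,\xi^\kappa)$. Its Hamiltonian on $T$ is $H=\beta(\partial_\theta)=h_1(r^2)$. Thus the loop is positive on $M\setminus V$, while $H=r^2-1$ on $V$. Extend the map $\psi$ of Lemma \ref{lem:disp} from $V$ to $M$ by the identity, and consider the loop of contactomorphisms
$$\Phi_t=\phi_t\circ\psi\circ\phi_t\circ\psi^{-1}.$$
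On the invariant set $M\setminus V$ it equals $\phi_t\circ\phi_t$, and so it is positive there. On $V$ both $\phi_t$ and $\psi$ preserve $\beta$, and $\phi_t$ preserves $H$. By \eqref{eq:chain}, the Hamiltonian of $\Phi_t$ at the point $\phi_t(q)$, $q\in V$, is
$$H(q)+H(\psi^{-1}(q))=r(q)^2+r(\psi^{-1}(q))^2-2.$$
This is positive, because $q$ and $\psi^{-1}(q)$ do not both lie in $N=\{r^2\leq2\}$.
\end{proof}

Since $\psi$ is the time--one map of a contact flow, the loop $\Phi_t$ is homotopic to $\phi_t\circ\phi_t$. For the corollary it remains to find a symmetry that reverses $\phi_t$.

\begin{proof}[Proof of Corollary \ref{cor:lens}]
Write $L(n,1)=\S^3/\Z_n$, with $\Z_n$ acting on $\S^3\subset\C^2$ by scalars. Then $\xi=\ker(|z_1|^2d\theta_1+|z_2|^2d\theta_2)$, where $\theta_j=\arg z_j$, and we may take $\kappa=\{z_2=0\}$. For the positive loop $\phi_t[z]=[e^{it/n}z]$ and small $\varepsilon$, the coordinates
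$$\theta=n\theta_1,\qquad\varphi=\theta_2-\theta_1,\qquad\varepsilon r^2=n|z_2|^2$$
are as in Proposition \ref{prop:tube}. Construct $\xi^\kappa$ and $\Phi_t$ in these coordinates. As $\beta=(nh_1-h_2)\,d\theta_1+h_2\,d\theta_2$, on the whole manifold we have
$$\xi^\kappa=\ker(\cos b\,d\theta_1+\sin b\,d\theta_2),$$
where $b$, as a function of $|z_2|^2$, is an increasing diffeomorphism $[0,1]\to[-\pi,\pi/2]$. Reparametrizing $|z_2|^2$ while fixing $\theta_1$ and $\theta_2$ defines a diffeomorphism that commutes with $\phi_t$, so we may assume that $b=-\pi+\frac{3\pi}{2}|z_2|^2$.

The involution $\sigma[z_1,z_2]=[\bar z_2,\bar z_1]$ sends $(b,\theta_1,\theta_2)$ to $(-\frac{\pi}{2}-b,-\theta_2,-\theta_1)$. Hence it preserves the contact form above, and it satisfies $\sigma\circ\phi_t\circ\sigma^{-1}=\phi_t^{-1}$. The loop $\Phi_t\circ\sigma\circ\Phi_t\circ\sigma^{-1}$ is positive by \eqref{eq:chain}, and it is homotopic to the constant loop $\phi_t^2\circ\phi_t^{-2}=\id$.
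\end{proof}

\end{document}
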